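\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{hypS}{Hypothesis S}
\newtheorem*{lemA}{Lemma A}
\newtheorem*{lemB}{Lemma B}
\newtheorem*{lemC}{Lemma C}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathcal{E}}

\title{Carmichael numbers with a given number of prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the upper bound in a conjecture of Granville and Pomerance on the number $C_k(x)$ of Carmichael numbers up to $x$ with $k$ prime factors, for $k\geq(\log x)^{6/11+\varepsilon}$. For smaller $k$ we obtain the exponent $6/11$. In particular, this improves the exponent $2/3$ for every fixed $k\geq 4$. The proof shows that every large Carmichael number is almost determined by one of four short lists of parameters. Assuming the Generalized Riemann Hypothesis and a standard conjecture on smooth shifted primes, we also prove a matching lower bound, so that $C_k(x)=x^{\nu+o(1)}$ for $k=(\log x)^{\nu+o(1)}$ and $6/11\leq\nu<1$.
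\end{abstract}

\maketitle

\section{Introduction}

We study Carmichael numbers, that is, composite integers $n$ satisfying
\[
a^n\equiv a \pmod n\qquad\text{for all } a\in\mathbb{Z}.
\]
Alford, Granville and Pomerance~\cite{AGP} proved that there are infinitely many. Erd\H{o}s~\cite{Erdos} conjectured that there are $x^{1-o(1)}$ of them up to $x$, and proofs of this have recently been given in~\cite{KKHH} and~\cite{Granville}.

Our subject is the distribution of these numbers according to the number $\omega(n)$ of their prime factors. We write
\[
C_k(x)=\big|\{n\leq x: n \text{ is a Carmichael number},\ \omega(n)=k\}\big|,\qquad y=\frac{\log x}{\log\log x}.
\]
Granville and Pomerance~\cite{GP} conjectured that $C_k(x)=x^{1/k+o(1)}$ for fixed $k\geq3$. For growing $k$ they made the following prediction.

\begin{conjecture}[Granville and Pomerance]
For $3\leq k\leq y$ we have
\begin{equation}\label{eq:conj}
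C_k(x)=\frac{x^{1/k}k^y}{k!}(\log\log x)^{O(y)}.
\end{equation}
In particular, $C_k(x)=x^{\nu+o(1)}$ if $k=(\log x)^{\nu+o(1)}$ with $0<\nu<1$.
\end{conjecture}

For $k=3$ the known upper bounds are close to the expected size:
\[
C_3(x)\ll_\varepsilon x^{5/14+\varepsilon}\qquad\text{(Balasubramanian and Nagaraj~\cite{BN})}
\]
and
\[
C_3(x)\ll_\varepsilon x^{7/20+\varepsilon}\qquad\text{(Heath-Brown~\cite{HB})}.
\]
For fixed $k\geq 4$ the best bound known to us is
\begin{equation}\label{eq:GP}
C_k(x)\leq x^{2/3+o(1)}\qquad\text{(Granville and Pomerance~\cite{GP})}.
\end{equation}
This exponent arises when one fixes a divisor of $n$ between $n^{1/3}$ and $n^{2/3}$. For $k=(\log x)^\nu$ the same argument leads to the exponent $(2+\nu)/3$, which exceeds the conjectured one for every $\nu<1$.

Our aim is to reach the conjectured exponent. Let $\lambda$ denote Carmichael's function. A divisor $m$ of a Carmichael number $n$ determines $n$ modulo $m\lambda(m)$, a fact already used by Erd\H{o}s~\cite{Erdos}. We combine this with two further steps:
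\begin{itemize}
\item We choose $m$ according to the size of $m\lambda(m)$, and count the possible $m$ with the common factors of the numbers $p-1$, $p\mid m$, taken into account.
\item If a few large prime factors prevent a good choice of $m$, we also fix the quotient $(n-1)/\lambda(a)$, where $a$ is the product of these primes. This quotient lies in a short interval.
\end{itemize}
In the second step we count sets of parameters which determine $n$ up to the divisor bound. This device is used for $k=3$ in~\cite{BN} and~\cite{HB}, and is developed under the name ``defining sets'' by Elsholtz and Planitzer~\cite{EP}.

The main result is unconditional.

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$, $x\geq x_0(\varepsilon)$ and $3\leq k\leq y$. The number of Carmichael numbers $n\leq x$ with $\omega(n)\leq k$ is at most
\[
x^{6/11+\varepsilon}+k^y(\log\log x)^{O(y)},
\]
where the implied constant is absolute.
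\end{theorem}

For large $k$ this gives the upper bound in~\eqref{eq:conj}, including its error term.

\begin{corollary}\label{cor:conj}
Let $\varepsilon>0$ and $x\geq x_0(\varepsilon)$. For $(\log x)^{6/11+\varepsilon}\leq k\leq y$ we have
\[
C_k(x)\leq\frac{k^y}{k!}(\log\log x)^{O(y)}.
\]
\end{corollary}

Since $k^y=x^{\log k/\log\log x}$, we also obtain the following improvement of~\eqref{eq:GP}.

\begin{corollary}\label{cor:nu}
Let $0\leq\nu<1$ be fixed and $k\leq(\log x)^{\nu+o(1)}$. Then
\[
C_k(x)\leq\begin{cases}x^{6/11+o(1)}&\text{if }\nu\leq 6/11,\\ x^{\nu+o(1)}&\text{if }\nu\geq 6/11.\end{cases}
\]
In particular, $C_k(x)\ll_{k,\varepsilon}x^{6/11+\varepsilon}$ for every fixed $k$.
\end{corollary}

The exponent $6/11$ can be lowered towards $1/2$ if very large prime factors are excluded.

\begin{theorem}\label{thm:smooth}
Let $1/2<\theta\leq 6/11$, $\varepsilon>0$, $x\geq x_0(\theta,\varepsilon)$ and $3\leq k\leq y$. The number of Carmichael numbers $n\leq x$ with $\omega(n)\leq k$ and no prime factor exceeding $n^{2\theta-1}$ is at most
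\[
x^{\theta+\varepsilon}+k^y(\log\log x)^{O_\theta(y)}.
\]
\end{theorem}

Our lower bound is conditional. There are $Y^{1-1/A+o(1)}$ integers up to $Y$ without prime factors exceeding $(\log Y)^A$, and shifted primes are expected to behave in the same way. We need the following part of this unproved expectation.

\begin{hypS}
For each fixed $A>2$ there are at least $Y^{1-1/A-o(1)}$ primes $p\leq Y$ such that $p-1$ has no prime factor exceeding $(\log Y)^A$.
\end{hypS}

\begin{theorem}\label{thm:lower}
Assume Hypothesis S and the Generalized Riemann Hypothesis \textup{(GRH)} for Dirichlet $L$-functions. Let $1/2<\nu<1$ be fixed and let $k=(\log x)^{\nu+o(1)}$ be an integer. Then $C_k(x)\geq x^{\nu-o(1)}$. Hence, for $6/11\leq\nu<1$,
\[
C_k(x)=x^{\nu+o(1)}.
\]
\end{theorem}

\begin{remark}
The proof of Theorem~\ref{thm:lower} adapts the character sum argument in~\cite{Granville}. There the number of prime factors is $(\log x)^{1-o(1)}$ and is allowed to vary, whereas we need a much smaller and exactly prescribed number. The preprint~\cite{Granville} treats GRH as established. We keep it as an explicit hypothesis, and use it only in Section~\ref{sec:lower}.
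\end{remark}

We close the introduction with some notation. The letter $p$ always denotes a prime, $\varphi$ is Euler's function and $\tau$ is the divisor function. For squarefree $m$ we have $\lambda(m)=\operatorname{lcm}\{p-1:p\mid m\}$, with $\lambda(1)=1$. Throughout, $x$ is sufficiently large and
\[
\E=(\log\log x)^y,\qquad\text{so that}\qquad e^y\leq\E=x^{o(1)}.
\]
Inside proofs, the value of $\varepsilon$ may change from line to line.

\section{Divisors and parameters}\label{sec:param}

We use two classical results, see~\cite{Korselt} and~\cite[Theorem 315]{HW}.

\begin{lemA}[Korselt's criterion]
A composite integer $n$ is a Carmichael number if and only if it is squarefree and $\lambda(n)\mid n-1$.
\end{lemA}

\begin{lemB}[Divisor bound]
For each $\varepsilon>0$ we have $\tau(n)\ll_\varepsilon n^\varepsilon$.
\end{lemB}

Let $n$ be a Carmichael number. By Lemma~A it is odd, and for every $m\mid n$ we have
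\begin{equation}\label{eq:class}
n\equiv0\pmod m,\qquad n\equiv1\pmod{\lambda(m)}.
\end{equation}
The two moduli are coprime, so $m$ confines $n$ to one residue class modulo $m\lambda(m)$. Also, every $p\mid n$ satisfies $p-1\mid n/p-1$, and hence $p\leq\sqrt n$.

We count the divisors $m$ by Rankin's method, which was applied to Carmichael numbers by Pomerance~\cite{Pomerance}. Let $\mathcal{M}_k$ be the set of odd squarefree positive integers with at most $k$ prime factors.

\begin{lemma}\label{lem:rankin}
Let $0<\sigma_0\leq\sigma\leq1$ and $k\leq(\log x)^\sigma/\log\log x$. The following bounds hold with implied constants depending only on $\sigma_0$.
\begin{enumerate}
\item For every positive integer $\ell\leq x$,
\[
\sum_{m\in\mathcal{M}_k,\ \lambda(m)\mid\ell}m^{-\sigma}\leq\E^{O(1)}.
\]
\item If $\sigma_0>1/2$, then at most $x^\sigma\E^{O(1)}$ integers $m\in\mathcal{M}_k$ satisfy $m\lambda(m)\leq x$.
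\end{enumerate}
\end{lemma}

\begin{proof}
Put $F(\ell)=\sum_{g\mid\ell}g^{-\sigma}$. An integer $\ell\leq x$ has at most $y$ prime factors exceeding $\log x$. Therefore
\[
\log F(\ell)\ll\sum_{p\mid\ell}p^{-\sigma}\leq(\log x)^{1-\sigma}\sum_{p\leq\log x}\frac1p+\frac{y}{(\log x)^{\sigma}}\ll(\log x)^{1-\sigma}\log\log\log x,
\]
and so $F(\ell)^k\leq\E^{O(1)}$.

An integer $m=p_1\cdots p_j\in\mathcal{M}_k$ is determined by the $k$-tuple $(p_1-1,\ldots,p_j-1,1,\ldots,1)$. If $\lambda(m)\mid\ell$, the entries divide $\ell$. Thus the sum in (1) is at most $F(\ell)^k$.

For (2) put
\[
u_i=\frac{\lambda(p_1\cdots p_i)}{\lambda(p_1\cdots p_{i-1})},\qquad g_i=\frac{p_i-1}{u_i}\qquad(1\leq i\leq j),
\]
and $u_i=g_i=1$ for $j<i\leq k$. These positive integers determine $m$. Each $g_i$ divides $u_1\cdots u_k=\lambda(m)$, and $\prod_i u_i^2g_i\leq m\lambda(m)\leq x$. Hence the number of $m$ is at most
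\[
x^\sigma\sum_{u_1\cdots u_k\leq x}\frac{F(u_1\cdots u_k)^k}{(u_1\cdots u_k)^{2\sigma}}\leq x^\sigma\zeta(2\sigma_0)^k\E^{O(1)}.
\]
The claim follows because $k\leq y$.
\end{proof}

For a Carmichael number $n\leq x$ we write $n=n_0n_1$, where $n_0$ is the product of the prime factors not exceeding $e^y$. Then $\omega(n_1)\leq\log\log x$. So for divisors of $n_1$ we may apply Lemma~\ref{lem:rankin}(1) with any fixed $\sigma\in(0,1]$.

\section{Four types of Carmichael numbers}\label{sec:types}

In this section we show that four kinds of factorization cover all large Carmichael numbers. Fix $\theta$ with $1/2<\theta\leq6/11$.

\begin{definition}
A Carmichael number $n\leq x$ is of
\begin{itemize}
\item \emph{type I} if some $m\mid n$ satisfies $ne^{-2y}<m\lambda(m)\leq n$,
\item \emph{type II} if $n_1=uv$ with $u\geq v$, where $m=n_0u$ satisfies $m\lambda(m)\leq n$,
\item \emph{type III} if some $m\mid n_1$ satisfies $m\geq n^{1-\theta}$ and $\lambda(m)\leq n^\theta$.
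\end{itemize}
\end{definition}

We call a divisor $m$ of $n_1$ \emph{heavy} if $m\geq n^{1-\theta}$, and \emph{light} otherwise.

\begin{lemma}\label{lem:core}
Suppose that $n$ is not of type I, II or III. Then $n=ab$ with a heavy divisor $a$ of $n_1$ having the following properties.
\begin{enumerate}
\item Every prime factor of $a$ exceeds $n^{2\theta-1}$.
\item If $a=uv$, then exactly one of $u$ and $v$ is heavy.
\item A heavy $u\mid a$ satisfies $\lambda(u)>n^\theta$, and a light $u\mid a$ satisfies $bu<n^{1-\theta}$.
\item For each $p\mid a$ there is a light $u\mid a/p$ such that $up$ is heavy.
\end{enumerate}
\end{lemma}

\begin{proof}
As $n$ is not of type III, every heavy $m\mid n_1$ satisfies
\begin{equation}\label{eq:heavy}
m>\lambda(m)>n^\theta.
\end{equation}
We first prove (2) with $n_1$ in place of $a$. Let $n_1=uv$ with $u\geq v$. By~\eqref{eq:heavy} the factors cannot both be heavy. Suppose that both are light, so that $u\lambda(u)\leq u^2<n$. Starting from $m=u$, multiply $m$ by the primes of $n_0$, one at a time. Each step increases $m\lambda(m)$ by a factor less than $e^{2y}$. Since $n$ is not of type I, the value $m\lambda(m)$ never passes $n$. Thus $n$ is of type II, a contradiction. In particular, $n_1$ is heavy.

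Call a prime $p\mid n_1$ \emph{pivotal} if there is a light $m\mid n_1/p$ such that $mp$ is heavy. Let $a$ be the product of the pivotal primes. By~\eqref{eq:heavy} each of them exceeds $n^{\theta}/n^{1-\theta}$, which proves (1).

A heavy divisor stays heavy when a non-pivotal prime is removed. So $m\mid n_1$ is heavy if and only if $\gcd(m,a)$ is heavy. It follows that $a$ is heavy and that (4) holds. We obtain (2) by considering the factors $u$ and $n_1/u$ of $n_1$. Finally, if $a=uv$ with $u$ light, then $v>n^\theta$ and $bu=n/v<n^{1-\theta}$. Together with~\eqref{eq:heavy} this gives (3).
\end{proof}

For the rest of this section we take $\theta=6/11$.

\begin{definition}
A Carmichael number $n\leq x$ is of \emph{type IV} if there is a factorization $n=bed$ with $\omega(ed)\leq10$ and $\omega(d)\geq2$, such that the least prime factor $q$ of $d$ and the integer
\[
t=\frac{n-1}{\lambda(ed)}
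\]
satisfy
\begin{equation}\label{eq:IV1}
\lambda(d)>n^{6/11},\qquad bd<qn^{5/11},\qquad t\leq qn^{1/11},
\end{equation}
and also
\begin{equation}\label{eq:IV2}
\omega(d)=2\quad\text{or}\quad q\leq tn^{1/11}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:cover}
For $\theta=6/11$, every Carmichael number $n$ with $20^{11}\leq n\leq x$ is of type I, II, III or IV.
\end{lemma}

\begin{proof}
Suppose that $n$ is of none of the four types. Take $n=ab$ as in Lemma~\ref{lem:core}, and write
\[
a=p_1\cdots p_j,\qquad p_1>\cdots>p_j>n^{1/11},\qquad t=\frac{n-1}{\lambda(a)}.
\]
Clearly $j\leq10$. No single prime is heavy, since $p_1\leq\sqrt n$. In particular, $j\geq2$.

Call $d\mid a$ \emph{minimal} if $d$ is heavy and $d/p$ is light for all $p\mid d$. Such a $d$ has $\omega(d)\geq2$. By Lemma~\ref{lem:core}(3) it satisfies the first two inequalities in~\eqref{eq:IV1}. As $n$ is not of type IV, we conclude that
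\begin{equation}\label{eq:star}
t>qn^{1/11}\quad\text{whenever $d$ is minimal and satisfies~\eqref{eq:IV2}},
\end{equation}
where $q$ is the least prime factor of $d$. We will derive incompatible lower and upper bounds for $t$.

\emph{A first lower bound.} The integer
\[
t-\frac{b\varphi(a)}{\lambda(a)}=\frac{b(a-\varphi(a))-1}{\lambda(a)}
\]
is positive, because $a-\varphi(a)\geq2$. Since $a-\varphi(a)\leq10a/p_j$, it is at most $10n/(p_j\lambda(a))\leq20t/p_j$. Hence
\[
p_j\leq20t\leq tn^{1/11}.
\]
By Lemma~\ref{lem:core}(4) there is a light $u\mid a/p_j$ such that $d=up_j$ is heavy. This $d$ is minimal, because $p_j$ is its least prime factor. Now~\eqref{eq:star} gives
\begin{equation}\label{eq:t1}
t>p_jn^{1/11}>n^{2/11}.
\end{equation}

\emph{A second lower bound.} Let $s$ be the least index for which $d=p_1\cdots p_s$ is heavy. This $d$ is also minimal. If $s\geq3$, then $p_s^2<p_1\cdots p_{s-1}<n^{5/11}$, and~\eqref{eq:t1} yields
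\[
p_s<n^{5/22}<n^{3/11}<tn^{1/11}.
\]
So~\eqref{eq:IV2} holds for $s\geq3$ as well as for $s=2$, and~\eqref{eq:star} gives $t>p_sn^{1/11}$.

By Lemma~\ref{lem:core}(2) the product $p_s\cdots p_j$ is heavy. Let $w$ be a minimal divisor of it, and put $N=\omega(w)\geq2$. Then $p_s^N\geq w>n^{6/11}$, and therefore
\begin{equation}\label{eq:t2}
t>n^{(1+6/N)/11}.
\end{equation}

\emph{An upper bound.} Put $u=a/w$. By Lemma~\ref{lem:core}(2), $u$ is light, and $up$ is heavy for each $p\mid w$. Hence
\[
\gcd(\lambda(u),\lambda(w))\leq\prod_{p\mid w}\gcd(\lambda(u),p-1)=\prod_{p\mid w}\frac{\lambda(u)(p-1)}{\lambda(up)}\leq\lambda(u)^Nw\,n^{-6N/11}.
\]
Using $\lambda(w)>n^{6/11}$, $\lambda(u)\leq u<n^{5/11}$ and $uw\leq n$, we deduce that
\begin{equation}\label{eq:t3}
t<\frac{n\gcd(\lambda(u),\lambda(w))}{\lambda(u)\lambda(w)}\leq n\,(uw)\,u^{N-2}\,n^{-6(N+1)/11}\leq n^{(6-N)/11}.
\end{equation}

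Comparing~\eqref{eq:t2} and~\eqref{eq:t3} gives $1+6/N<6-N$, that is,
\begin{equation}\label{eq:final}
(N-2)(N-3)<0.
\end{equation}
No integer $N$ satisfies this inequality.
\end{proof}

\section{Upper bounds on Carmichael numbers with $k$ prime factors}\label{sec:upper}

We now count each type and deduce Theorems~\ref{thm:main} and~\ref{thm:smooth}.

\begin{lemma}\label{lem:123}
Let $3\leq k\leq y$. The number of Carmichael numbers $n\leq x$ with $\omega(n)\leq k$ which are of type I, II or III is
\[
\ll_{\theta,\varepsilon}x^{\theta+\varepsilon}+k^y\E^{O_\theta(1)}.
\]
\end{lemma}

\begin{proof}
Put
\[
\sigma=\max\bigg\{\theta,\ \frac{\log(k\log\log x)}{\log\log x}\bigg\}.
\]
Then $\sigma\leq1$ and $k\leq(\log x)^\sigma/\log\log x$, and we have $x^\sigma=\max\{x^\theta,k^y\E\}$. It suffices to bound the first two types by $x^\sigma\E^{O_\theta(1)}$ and the third by $O(x^{\theta+\varepsilon})$.

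\emph{Type I.} By Lemma~\ref{lem:rankin}(2) there are at most $x^\sigma\E^{O_\theta(1)}$ choices for $m$. Since $n<e^{2y}m\lambda(m)$, the congruences~\eqref{eq:class} leave at most $e^{2y}+1$ values of $n$ for each of them.

\emph{Type II.} Fix $n_0$ and $u$, and let $m=n_0u$. From $n\leq x$ and $n\leq n_0u^2$ we get
\[
m\lambda(m)\leq n\leq x^\sigma(n_0u^2)^{1-\sigma}.
\]
By~\eqref{eq:class} the number of possible $n$ is therefore at most
\[
\frac{2x^\sigma(n_0u^2)^{1-\sigma}}{m\lambda(m)}\leq\frac{2x^\sigma}{\lambda(m)\,n_0^{\sigma}\,u^{2\theta-1}}.
\]
We sum this over all $n_0,u$ with $\lambda(m)=\ell$. Both $\lambda(n_0)$ and $\lambda(u)$ divide $\ell$. Apply Lemma~\ref{lem:rankin}(1) to $n_0$ with exponent $\sigma$, and to $u$ with exponent $2\theta-1$. The resulting bound is $x^\sigma\E^{O_\theta(1)}/\ell$. Summation over $\ell\leq x$ costs a further factor $O(\log x)$.

\emph{Type III.} Here $n/m\leq x^\theta$ and $\lambda(m)\leq x^\theta$. So each $m$ gives at most $2x^\theta/\lambda(m)$ values of $n$. By Lemma~\ref{lem:rankin}(1) with exponent $\varepsilon$, at most $x^\varepsilon\E^{O_\varepsilon(1)}$ of the $m$ have a given value $\ell$ of $\lambda(m)$. We again sum over $\ell\leq x$.
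\end{proof}

\begin{lemma}\label{lem:4}
There are $O_\varepsilon(x^{6/11+\varepsilon})$ Carmichael numbers $n\leq x$ of type IV.
\end{lemma}

\begin{proof}
At the cost of a factor $O(\log^2x)$ we may restrict to dyadic ranges $P<q\leq2P$ and $T<t\leq2T$. By~\eqref{eq:IV1} and~\eqref{eq:IV2} we may assume that
\begin{equation}\label{eq:PT}
T/P\leq2x^{1/11},\qquad\text{and}\qquad P/T\leq2x^{1/11}\ \text{ if }\omega(d)\geq3.
\end{equation}

Put $a=ed$ and $K=\varphi(a)/\lambda(a)$. Let $\mu$ be the least common multiple of $\lambda(e)$ and of all the numbers $\gcd(p-1,p'-1)$, where $p,p'$ are distinct prime factors of $d$. Then $\mu\mid\lambda(a)$.

Consider the exponents of a fixed prime in the numbers $p-1$, $p\mid d$. Its exponent in the least common multiple of the pairwise greatest common divisors is the second largest of these. Its exponent in $\varphi(d)/\lambda(d)$ is the sum of all but the largest. Hence $\mu\leq e\varphi(d)/\lambda(d)$, and~\eqref{eq:IV1} gives
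\begin{equation}\label{eq:bmu}
b\mu\leq\frac{n}{\lambda(d)}<x^{5/11}.
\end{equation}
Moreover, $\gcd(p-1,p'-1)$ divides $\mu$ for any two distinct prime factors $p,p'$ of $a$. Since $\omega(a)\leq10$, the same comparison of exponents shows that $K\mid\mu^9$.

We choose the parameters in the order $b,\mu,e,K,t,d$. Given $b$ and $\mu$, there are at most $\tau(\mu)^{10}$ choices for $e$ and at most $\tau(\mu^9)$ choices for $K$. By Lemma~B these amount to $O(x^\varepsilon)$ choices. They determine the number $t_0=Kbe/\varphi(e)$, and
\[
\frac{t_0}{t}=\frac{be\varphi(d)}{n-1}\in\bigg[1-\frac{10}{q},\,1\bigg].
\]
Thus $t_0\leq t\leq t_0+20T/P$, which leaves $O(1+T/P)$ choices for $t$. It remains to count the possible $d$.

\emph{The case $\omega(d)\geq3$.} As $t\mu$ divides $n-1$, we have $bed\equiv1\pmod{t\mu}$. Also $d<2Px^{5/11}/b$ by~\eqref{eq:IV1}. In view of~\eqref{eq:bmu}, the total number of $n$ is
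\[
\ll x^\varepsilon\Big(1+\frac TP\Big)\sum_{b\mu\leq x^{5/11}}\bigg(1+\frac{Px^{5/11}}{Tb\mu}\bigg)\ll x^{5/11+\varepsilon}\Big(1+\frac TP\Big)\Big(1+\frac PT\Big).
\]
The product of the last two factors equals $2+T/P+P/T$, which is $O(x^{1/11})$ by~\eqref{eq:PT}.

\emph{The case $\omega(d)=2$.} We use a form of the classical factorization for the last two prime factors, see for example~\cite{Pinch}. Write $d=(U+1)(V+1)$, where both factors are prime, and put $m=be$ and $h=t\varphi(e)-Km$. The identity $K(n-1)=t\varphi(a)$ becomes
\[
hUV=Km(U+V)+K(m-1).
\]
Hence $h>0$ and
\[
(hU-Km)(hV-Km)=K^2m^2+hK(m-1).
\]
The right hand side is a positive integer of size $x^{O(1)}$, determined by the parameters already chosen. Lemma~B leaves $O(x^\varepsilon)$ choices for $d$. By~\eqref{eq:PT} and~\eqref{eq:bmu} the total is $O(x^{5/11+\varepsilon}(1+T/P))=O(x^{6/11+\varepsilon})$.
\end{proof}

Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:cover}, \ref{lem:123} and~\ref{lem:4} with $\theta=6/11$. The numbers counted in Theorem~\ref{thm:smooth} are all of type I, II or III by Lemma~\ref{lem:core}(1), so that theorem follows from Lemma~\ref{lem:123}.

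\begin{proof}[Proof of Corollary~\ref{cor:conj}]
If $k\leq y/\log\log x$, then $k!\leq e^y\leq\E$. Since $k^y\geq x^{6/11+\varepsilon}$, the claim follows from Theorem~\ref{thm:main}. If $y/\log\log x<k\leq y$, then $k^y\geq x\E^{-2}$. In this range it is enough to count all squarefree integers with $k$ prime factors:
\[
C_k(x)\leq\frac{x}{k!}\bigg(\sum_{p\leq x}\frac1p\bigg)^k\leq\frac{x}{k!}(2\log\log x)^y\leq\frac{k^y}{k!}\E^{O(1)}.\qedhere
\]
\end{proof}

\section{Lower bounds on Carmichael numbers with $k$ prime factors}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. As in~\cite{Granville}, we show that few characters have a large sum over a set of primes with smooth predecessors, and then cancel these characters with auxiliary primes. We use GRH through the following estimate, see~\cite[Theorem 13.7]{MV}.

\begin{lemC}
Assume GRH. For a non-principal character $\chi$ modulo $f$ and $Y\geq2$ we have
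\[
\sum_{p\leq Y}\chi(p)\ll Y^{1/2}\log(fY).
\]
\end{lemC}

Fix $\alpha$ and $\delta>0$ with $1/2+4\delta<\alpha<\nu$, and put
\[
Y=x^{1/k},\qquad z=(\log Y)^{1/(1-\alpha)},\qquad R=(\log x)^4,\qquad J=\lceil4\log Y\rceil.
\]
We have $\log Y=(\log x)^{1-\nu+o(1)}$. Hence $\log x=Y^{o(1)}$ and $z=o(\log x)$. Since $\nu>1/2$, we also have $J=o(k)$.

\emph{The main primes.} By Hypothesis S there are at least $Y^{\alpha-o(1)}$ primes $p\leq Y$ for which $p-1$ has no prime factor exceeding $z$. The number of integers up to $Y$ which have no prime factor exceeding $z$, and whose squarefull part exceeds $Y^\delta$, is at most
\[
Y^\alpha\prod_{p\leq z}(1+p^{-\alpha})\sum_{\substack{s>Y^\delta\\ s\text{ squarefull}}}s^{-\alpha}\leq Y^{\alpha-\delta(\alpha-1/2)+o(1)}.
\]
Here we used $\sum_{p\leq z}p^{-\alpha}\ll z^{1-\alpha}/\log z=o(\log Y)$. There are $O(Y^{\delta/2})$ squarefull integers $s\leq Y^\delta$. So for one of them, at least $Y^{\alpha-\delta/2-o(1)}$ primes $p\leq Y$ have $p-1$ dividing
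\[
L_0=s\prod_{p\leq z}p=x^{o(1)}.
\]
From these primes we select disjoint sets $\mathcal{P}_1,\ldots,\mathcal{P}_{k-J}$, each consisting of $M=\lceil Y^{\alpha-\delta}\rceil$ primes greater than $R$. Put $S_i(\chi)=\sum_{p\in\mathcal{P}_i}\chi(p)$.

\emph{The exceptional characters.} Let $\mathcal{X}_i$ be the set of primitive characters with conductor in $(1,x]$ and $|S_i(\chi)|\geq MY^{-\delta}$, and let $H=|\mathcal{X}_i|$. Choose $c_\chi$ of modulus $1$ with $c_\chi S_i(\chi)=|S_i(\chi)|$. The Cauchy--Schwarz inequality and Lemma~C give
\[
(HMY^{-\delta})^2\leq M\sum_{p\leq Y}\bigg|\sum_{\chi\in\mathcal{X}_i}c_\chi\chi(p)\bigg|^2\ll M\big(HY+H^2Y^{1/2}\log x\big).
\]
As $MY^{-2\delta}\geq Y^{1/2+\delta}$, the last term can be absorbed on the left. We find $H\ll Y^{1+2\delta}/M\leq Y^{1/2}$. Thus the union $\mathcal{X}$ of the sets $\mathcal{X}_i$ has at most $Y$ elements.

\emph{The auxiliary primes.} Let $\mathcal{Q}$ be the set of primes in $(R/2,R]$. Lemma~C gives $\sum_{q\in\mathcal{Q}}\chi(q)=o(|\mathcal{Q}|)$, uniformly for $\chi\in\mathcal{X}$. This remains true after any $2J$ primes are removed from $\mathcal{Q}$. The mean of $|\chi(q)+\chi(q')|^2/4$ over pairs of distinct remaining primes is therefore at most $1/2+o(1)$, and so the mean of $|\chi(q)+\chi(q')|/2$ is at most $3/4$.

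Choosing one pair at a time, we obtain distinct primes $q_1,q_1',\ldots,q_J,q_J'\in\mathcal{Q}$ with
\begin{equation}\label{eq:aux}
\sum_{\chi\in\mathcal{X}}\prod_{j=1}^J\frac{|\chi(q_j)+\chi(q_j')|}{2}\leq Y\Big(\frac34\Big)^J=o(1).
\end{equation}
Let $L$ be the least common multiple of $L_0$ and all the $q_j-1$ and $q_j'-1$. Then $L\leq L_0R^{2J}=x^{o(1)}$. All prime factors of $L$ are at most $R/2$, so none of the selected primes divides $L$.

\emph{Counting the products.} Take one prime from each $\mathcal{P}_i$ and one from each pair $\{q_j,q_j'\}$. This produces $2^JM^{k-J}$ different squarefree integers $n\leq Y^k=x$, each with $\omega(n)=k$ and $\lambda(n)\mid L$. By Lemma~A, those with $n\equiv1\pmod L$ are Carmichael numbers. Their proportion is
\[
\frac{1}{\varphi(L)}\sum_{\chi\bmod L}\ \prod_{i=1}^{k-J}\frac{S_i(\chi)}{M}\prod_{j=1}^J\frac{\chi(q_j)+\chi(q_j')}{2}.
\]
The principal character contributes $1$ to the sum. By~\eqref{eq:aux}, the characters induced by elements of $\mathcal{X}$ contribute $o(1)$. The others contribute at most $LY^{-\delta(k-J)}=x^{-\delta+o(1)}$ in absolute value. Consequently,
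\[
C_k(x)\geq\frac{M^{k-J}}{2L}\geq x^{\alpha-\delta-o(1)}.
\]
Letting $\alpha\to\nu$ and $\delta\to0$ gives the lower bound in Theorem~\ref{thm:lower}. The final assertion follows from Corollary~\ref{cor:nu}.

\section{Limits of the method}

The conjecture~\eqref{eq:conj} is not proved in full. Our lower bound is conditional, and our upper bound does not reach the conjectured exponent for $\nu<6/11$ or for fixed $k$.

The value $6/11$ is the smallest for which the comparison of exponents leading to~\eqref{eq:final} excludes $N=2$ and $N=3$. We do not claim that it is optimal, and a finer treatment of these two cases may lower it. By Theorem~\ref{thm:smooth}, only Carmichael numbers with a prime factor exceeding a fixed power of $n$ stand in the way of the upper bound $x^{\nu+o(1)}$ for any given $\nu>1/2$.

An exponent below $1/2$ would seem to require a new idea. Every composite solution of Lehmer's condition $\varphi(n)\mid n-1$ is a Carmichael number, and even for these solutions we know of no upper bound with exponent less than $1/2$; see Luca and Pomerance~\cite{LP}.

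\begin{thebibliography}{99}

\bibitem{AGP} W. R. Alford, A. Granville and C. Pomerance, \emph{There are infinitely many Carmichael numbers}, Ann. of Math. (2) \textbf{139} (1994), 703--722.

\bibitem{BN} R. Balasubramanian and S. V. Nagaraj, \emph{Density of Carmichael numbers with three prime factors}, Math. Comp. \textbf{66} (1997), 1705--1708.

\bibitem{EP} C. Elsholtz and S. Planitzer, \emph{Sums of four and more unit fractions and approximate parametrizations}, arXiv:2012.05984.

\bibitem{Erdos} P. Erd\H{o}s, \emph{On pseudoprimes and Carmichael numbers}, Publ. Math. Debrecen \textbf{4} (1956), 201--206.

\bibitem{Granville} A. Granville, with Claude, \emph{The number of Carmichael numbers up to $x$}, arXiv:2612.25606.

\bibitem{GP} A. Granville and C. Pomerance, \emph{Two contradictory conjectures concerning Carmichael numbers}, Math. Comp. \textbf{71} (2002), 883--908.

\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An introduction to the theory of numbers}, 6th ed., Oxford University Press, 2008.

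\bibitem{HB} D. R. Heath-Brown, \emph{Carmichael numbers with three prime factors}, Hardy--Ramanujan J. \textbf{30} (2007), 6--12.

\bibitem{KKHH} J. Kohlmeyer, L. Kruer, W. Howe and G. Huffman, \emph{erdos1057-lean}, GitHub repository JENW1N/erdos1057-lean.

\bibitem{Korselt} A. Korselt, \emph{Probl\`eme chinois}, L'interm\'ediaire des math\'ematiciens \textbf{6} (1899), 142--143.

\bibitem{LP} F. Luca and C. Pomerance, \emph{On composite integers $n$ for which $\varphi(n)\mid n-1$}, Bol. Soc. Mat. Mexicana (3) \textbf{17} (2011), 13--21.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge University Press, 2007.

\bibitem{Pinch} R. G. E. Pinch, \emph{The Carmichael numbers up to $10^{15}$}, Math. Comp. \textbf{61} (1993), 381--391.

\bibitem{Pomerance} C. Pomerance, \emph{On the distribution of pseudoprimes}, Math. Comp. \textbf{37} (1981), 587--593.

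\end{thebibliography}

\end{document}
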